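# Convex Cauchy-surfaces with prescribed metric in flat spacetimes with BTZ singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a convex Cauchy-surface of a Cauchy-compact flat (2+1)-spacetime, with or without BTZ-lines, is determined together with the spacetime by its induced metric and the linear part of the holonomy. No regularity is assumed. Every metric which is nonpositively curved off the BTZ-lines is realised with every linear holonomy. Two such metrics are realised by exactly one affine holonomy, one in the future and one in the past. This extends the Penner–Brunswic correspondence to non-linear spacetimes. Without BTZ-lines, it solves the embedding problem for CAT(0) metrics raised by Fillastre and Prosanov.

## 1 Introduction

### 1.1 Context and motivation

Write $\mathbb E^{1,2}$ for Minkowski space, $\langle\cdot,\cdot\rangle$ for its bilinear form of signature $(-,+,+)$, and $\mathbb H^2$ for the future unit hyperboloid. Take a torsion-free non-uniform lattice of $\mathrm{SO}_0(1,2)$ and an invariant choice of one point on each lightlike ray fixed by a parabolic element. The boundary of the convex hull of these points projects to a Euclidean surface with conical singularities [EP88, Pen87]. It is a Cauchy-surface of a flat spacetime in which the rays have become singular lines, the BTZ-lines.

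Brunswic [Bru16, Theorem 3] shows that the Euclidean surface is arbitrary, and that it determines the lattice and the points. He also constructs the convex hull surface for admissible affine deformations of the lattice [Bru16, Theorem 4]. He leaves open the extension of the correspondence to these non-linear spacetimes.

Several related results are known.

* For linear holonomy, Labourie and Schlenker [LS00] treat smooth metrics on closed surfaces, and Fillastre [Fil11] treats polyhedral ones. Brunswic [Bru20] treats polyhedral metrics with singular lines. Fillastre and Slutskiy [FS17] realise every locally CAT(0) metric on a closed surface and leave uniqueness open.
* For affine holonomy and closed surfaces, one can prescribe either one metric and the linear holonomy, or two metrics. The smooth case is due to Trapani and Valli [TV95] and to Smith [Smi]. The polyhedral case is due to Fillastre and Prosanov [FP23], who ask for a common generalisation to CAT(0) metrics and single out uniqueness as a hard problem.

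The present paper treats affine holonomy, BTZ-lines and arbitrary convex surfaces together.

Some of the tools are borrowed. The use of total mean curvature as a function on Teichmüller space comes from [BMS15, Smi, FP23], after an argument of Bonahon [Boh05]. Energies of linear growth for maps between surfaces appear in [TV95, BMS19]. The description of convex sets and cocycles by support functions and Codazzi tensors follows [FV16, BSe16, BaF20]. The new ingredient is a global inequality between isometric convex surfaces, Theorem 1. It replaces both infinitesimal rigidity and Weil–Petersson convexity, and it holds without regularity.

### 1.2 Terminology and dependencies

Let $\Sigma$ be a closed oriented surface of genus $g$ and $S$ a set of $s\ge0$ points, with $2g-2+s>0$. Put $\Sigma^*=\Sigma\setminus S$ and $\Gamma=\pi_1(\Sigma^*)$, and let $\widetilde\Sigma$ be the universal cover of $\Sigma^*$. A point of $\mathrm{Teich}_{g,s}$ is represented by its holonomy $\rho:\Gamma\to\mathrm{SO}_0(1,2)$. A cocycle $\tau$ defines an affine deformation $\rho_\tau$. It is *admissible* if each peripheral element has a fixed point. Admissible cocycles modulo coboundaries form $T_\rho\mathrm{Teich}_{g,s}$.

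By [Mes07], [Bru16, Theorems 1 and 2] and [Bru21], the marked Cauchy-maximal globally hyperbolic flat spacetimes $\Sigma\times\mathbb R$ with BTZ-lines $S\times\mathbb R$ are, up to time reversal, the quotients
$$M(\rho,\tau)=\widetilde\Omega/\rho_\tau(\Gamma),\qquad(\rho,\tau)\in T\mathrm{Teich}_{g,s}.$$
Here $\Omega$ is the interior of the intersection of the futures of the lightlike planes preserved by hyperbolic elements, and $\Gamma$ acts freely and properly on it. The set $\widetilde\Omega$ is obtained by adding the open half-lines of $\partial\Omega$ fixed by peripheral elements. The spacetime has a Cauchy time function. Applying $-\mathrm{Id}$ to the domain of $M(\rho,-\tau)$ gives the past-complete spacetime $M^-(\rho,\tau)$, whose holonomy is also $\rho_\tau$.

A Cauchy-surface meets every inextendible causal curve exactly once. It is *convex* if its future lifts to a convex set; in $M^-$ we use its past. We always parametrise it by $(\Sigma,S)$ in the class of the marking, so that it induces a metric on $\Sigma$.

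A *metric* on $\Sigma$ is a length metric inducing the topology. We call it *nonpositively curved off $S$* if

* it is locally CAT(0) on $\Sigma^*$, and
* for all large $m$, the $m$-fold cyclic branched cover of a neighbourhood of each point of $S$ is locally CAT(0).

For $S=\emptyset$ these are all the locally CAT(0) metrics. In general they include the Euclidean cone metrics with arbitrary positive angles at $S$ and angles at least $2\pi$ elsewhere.

We use the following three theorems. A *Codazzi tensor* is a smooth self-adjoint field of endomorphisms $\beta$ of $T\mathbb H^2$ with $d^\nabla\beta=0$.

**Theorem A** [FP23, Theorem I′]. *Let $S=\emptyset$, let $\rho\in\mathrm{Teich}_{g,0}$, and let $d$ be a Euclidean cone metric with cone angles $>2\pi$. Then $d$ is induced by a convex polyhedral Cauchy-surface of some $M(\rho,\tau)$.*

**Theorem B** ([AZ67]; see [FS17, §2.4]). *A locally CAT(0) metric on a closed surface is a uniform limit of Euclidean cone metrics with cone angles $>2\pi$.*

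**Theorem C** [BS10]. *An orientation-preserving quasisymmetric homeomorphism of $\partial\mathbb H^2$ has a unique quasiconformal minimal Lagrangian extension $\Psi$. One has $|d\Psi(e)|=|be|$ for a bounded positive Codazzi tensor $b$ with $\det b=1$.*

### 1.3 Results

Our main results are the following.

**Theorem 2.** *If convex Cauchy-surfaces of $M(\rho,\tau)$ and $M(\rho,\tau')$ induce the same metric on $\Sigma$, their lifts differ by a translation. In particular $\tau-\tau'$ is a coboundary.*

**Theorem 3.** *Let $d$ be nonpositively curved off $S$ and let $\rho\in\mathrm{Teich}_{g,s}$. There are a unique $\tau\in T_\rho\mathrm{Teich}_{g,s}$ and a unique convex Cauchy-surface of $M(\rho,\tau)$ inducing $d$.*

**Theorem 4.** *Let $d,d_+,d_-$ be nonpositively curved off $S$.*

1. *There is a unique $\rho$ such that $d$ is induced by a convex Cauchy-surface of $M(\rho,0)$.*
2. *There is a unique $(\rho,\tau)\in T\mathrm{Teich}_{g,s}$ such that $d_+$ and $d_-$ are induced by convex Cauchy-surfaces of $M(\rho,\tau)$ and $M^-(\rho,\tau)$ respectively.*

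*In both cases the surfaces are unique.*

For $s>0$, let $\widetilde{\mathcal M}_{g,s}(\mathbb E^{1,2}_0)$ be the moduli space of the spacetimes $M(\rho,\tau)$ decorated with one point on each BTZ-line. Let $\mathcal M_{g,s}(\mathbb E^2)$ be the space of marked Euclidean cone metrics whose cone points lie in $S$. The Penner map $\mathscr P$ assigns to a decorated spacetime the metric of its convex hull surface.

**Theorem 5.** *For $s>0$, the map*
$$(\rho,\mathscr P):\widetilde{\mathcal M}_{g,s}(\mathbb E^{1,2}_0)\longrightarrow\mathrm{Teich}_{g,s}\times\mathcal M_{g,s}(\mathbb E^2)$$
*is bijective. So is the map sending $(\rho,\tau)$, with decorations of both $M(\rho,\tau)$ and $M^-(\rho,\tau)$, to its two Penner metrics in $\mathcal M_{g,s}(\mathbb E^2)^2$.*

All of these rest on Theorem 1, which is stated in Section 3.2. Theorem 2 makes no assumption at the BTZ-lines. The existence statements do not cover metrics with zero angle at a point of $S$.

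## 2 Convex Cauchy-surfaces and Codazzi tensors

### 2.1 Future convex sets

A *future convex set* is a closed convex set $K=J^+(K)$ with a spacelike support plane. It is determined by its support function $u(n)=\sup_{z\in K}\langle z,n\rangle$ on $\mathbb H^2$. All our sets are invariant under an affine deformation of a lattice. The set $\{u<\infty\}$ is then nonempty, convex and invariant, so **$u$ is finite on $\mathbb H^2$**.

The boundary $\partial K$ is the graph of a convex 1-Lipschitz function. The vertical projection $\mathrm{pr}$ orients it and does not decrease lengths. A future causal vector $n$ is *normal* at $z\in\partial K$ if $\langle z'-z,n\rangle\le0$ for all $z'\in K$. Let $\partial_sK$ be the open set of points all of whose normals are timelike. On it, unit normals are locally bounded, and Minkowski and Euclidean lengths are locally comparable.

Let $Z$ be a map into $\partial K$ which is differentiable at $p$. If $n$ is normal at $Z(p)$, then $\langle Z,n\rangle$ is maximal at $p$. Hence
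$$\langle d_pZ,n\rangle=0\quad\text{for every normal }n\text{ at }Z(p).\tag{1}$$

**Lemma 2.1.** *Suppose that over a closed disc the graphs $\partial K_j$ converge uniformly to $\partial K$, and that over a neighbourhood of this disc they converge and have uniformly bounded unit normals. Then the induced distances on the disc converge uniformly to that of $\partial K$. For the latter distance, a Lipschitz curve $z(t)$ has length $\int|z'|$.*

*Proof.* The distances are uniformly bi-Lipschitz to the Euclidean one, so they subconverge to a length metric $d_\infty$. It suffices to show that a Lipschitz curve $z$ in $\partial K$ has $d_\infty$-speed $|z'|$ almost everywhere.

Let $z_j$ be the curve in $\partial K_j$ with the same projection. Limits of normals are normals, so (1) gives $z_j'\to z'$ almost everywhere. Thus the speed is at most $|z'|$.

Conversely, let $e=z'(t)/|z'(t)|$ and $\varepsilon>0$. By (1), for large $j$ all unit normals of $K_j$ in a fixed neighbourhood of $z(t)$ satisfy $|\langle e,n\rangle|\le\varepsilon$. There $\langle e,\cdot\rangle$ is $(1+\varepsilon)$-Lipschitz along curves of $\partial K_j$. Passing to the limit, the speed at $t$ is at least $|z'(t)|/(1+\varepsilon)$. ∎

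Let $N$ be the set of pairs $(z,n)\in\partial K\times\mathbb H^2$ with $n$ normal at $z$. For $\varepsilon>0$, the map $(z,n)\mapsto z+\varepsilon n$ identifies $N$ with a level set $N_\varepsilon$ of the cosmological time of $K$. This level set is a convex spacelike $C^1$ graph with unit normal $n$ (see [Bon05, BF17]). Since $\langle z-z',n-n'\rangle\ge0$ on $N$, both $z$ and $n$ are locally Lipschitz on $N_\varepsilon$.

Give $N$ the orientation and area $dA$ of $N_1$. At almost every point there is a direct orthonormal basis $e_1,e_2$ of $n^\perp$ with
$$dn(e_i)=k_ie_i,\qquad dz(e_i)=(1-k_i)e_i,\qquad0\le k_i\le1.$$
Put $a_1=k_1(1-k_2)$ and $a_2=k_2(1-k_1)$. For a Codazzi tensor $\beta$, evaluated at $n$, define
$$\omega_\beta=\big(a_1\langle\beta e_1,e_1\rangle+a_2\langle\beta e_2,e_2\rangle\big)\,dA.$$
Thus $\omega_I$ is the mean curvature measure, and $|\omega_\beta|\le|\beta|\,\omega_I$.

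For a function $w$ on $\mathbb H^2$ put $Lw=\mathrm{Hess}\,w-wI$. This is the differential of the map $\nabla w-wn$. It is Codazzi when $w$ is smooth, and it vanishes exactly when $w$ is linear. Put $D(\beta,\beta')=\operatorname{tr}\beta\operatorname{tr}\beta'-\operatorname{tr}(\beta\beta')$.

**Lemma 2.2.** *For $\beta$ Codazzi and $\chi\in C_c^\infty(\mathbb H^2)$,*
$$\int_N\chi(n)\,\omega_\beta=\int_{\mathbb H^2}u\,D(\beta,L\chi).$$

*Proof.* Define a vector-valued 1-form $\zeta$ on $\mathbb H^2$ by $\langle\zeta(e),\cdot\rangle=\chi\det(n,\beta e,\cdot)$. Then $\chi\omega_\beta=\langle n^*\zeta\wedge dz\rangle$.

The map $n:N\to\mathbb H^2$ is proper and has nonnegative Jacobian. Almost every $n$ has the single preimage $z=\nabla u-un$. By Stokes' formula and the area formula, the left side equals $\int\langle d\zeta,\nabla u-un\rangle$.

For a smooth function $u$, this last integral equals $\int\chi D(\beta,Lu)$. This in turn equals $\int uD(\beta,L\chi)$, because $(\operatorname{tr}\beta)I-\beta$ is divergence-free. The resulting identity extends to locally Lipschitz $u$ by density. ∎

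**Lemma 2.3.** *Suppose the closed intrinsic ball $B(z_0,2\delta)$ of $\partial_sK$ is compact. Then any two unit normals $n_0,n_1$ at points of $B(z_0,\delta)$ satisfy*
$$\operatorname{dist}(n_0,n_1)\le\frac1\delta\int_{z\in B(z_0,2\delta)}\omega_I.$$

*Proof.* Let $\psi:\partial K\to[0,1]$ be $1/\delta$-Lipschitz, equal to $1$ on the small ball and to $0$ outside the large one. Let $\ell:\mathbb H^2\to\mathbb R$ be the orthogonal projection to the geodesic through $n_0$ and $n_1$.

The map $n$, and the map $z$ over $\partial_sK$, are proper and onto with convex fibres. So preimages of connected sets are connected. For $\ell_0$ between $\ell(n_0)$ and $\ell(n_1)$, the connected set $\{\ell\circ n=\ell_0\}$ therefore meets the preimage of the small ball. It is noncompact, so it also meets $\{\psi\circ z=0\}$.

Hence the image of $(\psi\circ z,\ell\circ n)$ contains a rectangle of area $\operatorname{dist}(n_0,n_1)$. The Jacobian of this map is at most $(a_1+a_2)/\delta$ in absolute value, and it vanishes outside the large ball. ∎

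### 2.2 Convex embeddings and BTZ-lines

Let $c$ generate a peripheral subgroup and let $v$ be a fixed point of $c$. Choose coordinates $(\eta,r,x)$ centred at $v$, with metric $-2\,d\eta\,dr+dx^2$, in which $c$ is the time-one map of
$$c^\theta(\eta,r,x)=(\eta+\theta x+\theta^2r/2,\ r,\ x+\theta r).$$
Let $\xi=\partial_\eta$ be the fixed future lightlike direction. A point with $r>0$ is uniquely of the form $c^\theta(\varphi,r,0)$, with $\varphi=\eta-x^2/2r$. In these coordinates the metric is
$$-2\,d\varphi\,dr+r^2d\theta^2.\tag{2}$$
With $\theta$ taken modulo $1$, they are cylindrical coordinates around the BTZ-line.

**Definition 2.4.** A *convex embedding* is a $\rho_\tau$-equivariant, orientation-preserving homeomorphism $X$ from $\widetilde\Sigma$ onto an open subset of $\partial_sK$, where $K$ is an invariant future convex set, subject to the following condition. Each peripheral subgroup $\langle c\rangle$ has a fixed point $v_c$, its *vertex*, such that in coordinates centred at $v_c$ the functions $r\circ X$ and $\varphi\circ X$ tend to $0$ at the corresponding puncture.

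**Lemma 2.5.** *Let $X$ be a convex embedding.*

1. *For small $r_0$, the set $\partial K\cap\{0<r<r_0\}$ is a graph $\varphi(r,\theta)$. It is the image of a lifted punctured neighbourhood of the puncture.*
2. *The image of $X$ is $\partial_sK$, and $\partial K\setminus\partial_sK$ is the union of the rays $v_c+\mathbb R_{\ge0}\xi_c$.*
3. *The only lightlike normal direction at $v_c$ is $\xi_c$.*

*Proof.* (1) We have $v_c\in\partial K$, so $J^+(v_c)\subset K$. If a point has $r<0$, or has $r=0\neq x$, its $c$-orbit enters the past of every spacelike plane. So such points are not in $K$.

It follows that each line of direction $\xi$ in $\{r>0\}$ meets $\partial K$ exactly once. The map $re^{2\pi i\theta}\circ X$ is therefore injective on a punctured disc, and it extends continuously by $0$. Invariance of domain gives the claim.

(2) If $(\eta,0,0)\in K$, then $\varphi\le\eta$ on the graph, so $\eta\ge0$. Thus $K\cap\{r=0\}$ is the ray from $v_c$, along which $\xi$ is normal. By (1), the union $O$ of the image of $X$ and the rays is open in $\partial K$, and each ray has a neighbourhood meeting no other ray. Sending rays to punctures extends $X^{-1}$ to a continuous map $O\to\Sigma$.

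Suppose $O\ne\partial K$. Choose a half-open segment in $\mathrm{pr}(O)$, parallel to no projected ray, whose endpoint is $\mathrm{pr}(z)$ with $z\in\partial K\setminus O$. Its image in $\Sigma$ has finite length in $\Sigma^*$, so it converges in $\Sigma$. If the limit lies in $\Sigma^*$, then $z$ is in the image of $X$. Otherwise the path eventually stays in one of the sets $\{r<r_0\}$, and $r(z)=0$. Both cases contradict $z\notin O$.

(3) A lightlike normal at $v_c$ directs a ray in $\partial K\setminus\partial_sK$. By (2) and countability, its direction is some $\xi_{c'}$, and $c'$ fixes $v_c$. If $\xi_{c'}$ were not parallel to $\xi_c$, the closed set of lightlike normal directions at $v_c$ would be invariant under a non-elementary group. It would then be uncountable, a contradiction. ∎

**Proposition 2.6.** *Convex embeddings with holonomy $\rho_\tau$ are exactly the lifts of convex Cauchy-surfaces of $M(\rho,\tau)$.*

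*Proof.* Let $X$ be a convex embedding. If a point lies in the past of a lightlike plane preserved by a hyperbolic element, its orbit enters the past of every spacelike plane. Hence $K\subset\overline\Omega$. Every point of $\partial\Omega$ has a lightlike support plane, so $\partial_sK\subset\Omega$.

Suppose $v_c-\varepsilon\xi\notin\overline\Omega$ for all $\varepsilon>0$. Then lightlike support planes of $\Omega$ cross the line $v_c+\mathbb R\xi$ transversally, arbitrarily near $v_c$. After applying powers of $c$, their normal directions stay away from $\xi$. A limit of these planes contradicts Lemma 2.5(3). So $v_c$ lies on the open BTZ-line.

Thus $X$ induces an embedding of $\Sigma$ onto the boundary of the future set $K/\Gamma$. By Lemma 2.5, a future causal curve starting on this boundary enters the interior at once. The boundary is compact, so it lies between two levels of a Cauchy time function. The connected regions before and after these levels lie respectively outside and inside $K/\Gamma$. Therefore every inextendible causal curve meets the surface exactly once.

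Conversely, let $K$ be the closure of the lifted future of a convex Cauchy-surface. A lightlike normal at a regular point would give a lightlike segment in the surface. So the regular part lifts to an open subset of $\partial_sK$. The condition at the punctures expresses continuity at the BTZ-lines. ∎

**Lemma 2.7.** *Put $o=(1/2,1,0)\in\mathbb H^2$. For small $r$, the following hold on $\partial K$.*

* *A unit normal $n$ at $c^\theta(\varphi,r,0)$ satisfies $\operatorname{dist}(n,c^\theta o)\le C|\log r|$.*
* *For the induced metric, $|dr|\le C$ and $|d\theta|\le C/r$.*
* *The curves $\theta=\mathrm{const}$ have length element at most $Cr^{-1/2}|dr|$.*

*Proof.* Write $c^{-\theta}n=(n_\eta,n_r,n_x)$, so that $2n_\eta n_r=1+n_x^2$. Testing the normal at $z$ against the points $c^{\pm1}z$ and $v_c$ of $K$ gives
$$|n_x|\le n_r/2,\qquad n_\eta\le|\varphi|\,n_r/r.$$
We may take $\theta\in[0,1]$, so that $z\to v_c$ as $r\to0$. If $n_r$ were unbounded as $r\to0$, then $n/n_r$ would subconverge to a lightlike normal at $v_c$ not parallel to $\xi$. So $n_r\le C$, and
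$$\cosh\operatorname{dist}(n,c^\theta o)=n_\eta+n_r/2\le C/r.$$

On $n^\perp$, the forms $dr$ and $r\,d\theta$ have squared norms $n_r^2$ and $1+n_x^2$. By (1) and (2), the squared length element along $\theta=\mathrm{const}$ is $2(n_\eta/n_r)\,dr^2$. ∎

In particular the induced metric extends to a metric on $\Sigma$.

**Corollary 2.8.** *Let $X,X'$ be convex embeddings inducing the same metric, with linear holonomies $\rho,\rho'$. Let $\Phi:\mathbb H^2\to\mathbb H^2$ be Lipschitz, with $\Phi\circ\rho'(\gamma)=\rho(\gamma)\circ\Phi$. If $n,n'$ are unit normals at $X(p),X'(p)$, then $r(X(p))\operatorname{dist}(n,\Phi(n'))\to0$ as $p$ tends to a puncture.*

*Proof.* Use primes for the coordinates attached to $X'$. By (2), the loop $r'=\mathrm{const}$ through $p$ has length $r'$. Along it, $r\ge r(p)-Cr'$ and $\theta$ increases by $1$. Since $|d\theta|\le C/r$, we get $r(p)\le2Cr'$.

Along $\theta=\mathrm{const}$ we therefore have $|d\theta'|\le Cr^{-3/2}|dr|$. As $\theta-\theta'$ is $c$-invariant, this gives $|\theta-\theta'|\le Cr^{-1/2}$.

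The distance between $\rho(c)^\theta o$ and $\Phi(\rho'(c)^\theta o')$ is periodic in $\theta$, hence bounded. Lemma 2.7 now gives $\operatorname{dist}(n,\Phi(n'))\le Cr^{-1/2}$. ∎

### 2.3 Total mean curvature

For a convex embedding $X$ and a bounded $\rho$-invariant Codazzi tensor $\beta$, put
$$\sigma_X(\beta)=\int_{N/\Gamma}\omega_\beta.$$
Only the part of $N$ over $\partial_sK$ contributes, since $dz=0$ almost everywhere over the vertices. We call $\sigma_X(I)$ the *total mean curvature*.

**Proposition 2.9.** *One has $Lu=q-LH$, where:*

* *$H$ is a positive, bounded, invariant function;*
* *$q$ is a bounded, invariant, traceless Codazzi tensor which depends only on $\tau$, is linear in $\tau$, and vanishes exactly when $\tau$ is a coboundary.*

*The integral $\sigma_X(\beta)$ converges, and*
$$\sigma_X(\beta)=\int_{\mathbb H^2/\Gamma}\big(H\operatorname{tr}\beta-\operatorname{tr}(\beta q)\big).\tag{3}$$

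*Proof.* The support function satisfies $u(\rho(\gamma)n)=u(n)+\langle\tau(\gamma),\rho(\gamma)n\rangle$. The function $u-\langle v_c,\cdot\rangle$ is nonnegative and $c$-invariant, so it is bounded on a horocycle centred at $\xi_c$. Each point of the horoball is a positive combination of two points of the horocycle, with total weight at most $1$. By sublinearity the function is bounded on the horoball.

Choose a smooth function $w_0$ with the same equivariance as $u$, equal to $\langle v_c,\cdot\rangle$ on small horoballs. On $\mathbb H^2$, the operator $2-\Delta$ has a positive integrable Green function, and its kernel contains no nonzero bounded function. So there is a unique $w$ with $\Delta w=2w$ and $w-w_0$ bounded. It is equivariant.

Since $\langle\xi_c,\cdot\rangle$ is bounded on the horoball, $w$ does not depend on the choice of the fixed points $v_c$. Hence $w$ depends only on $\tau$, and linearly. It is a linear function exactly when $\tau$ is a coboundary. Put $q=Lw$ and $H=w-u$. Schauder estimates for $w-w_0$ show that $q$ is bounded.

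Take compactly supported functions $\chi_j\uparrow1$ on $\mathbb H^2/\Gamma$, with uniformly bounded Hessians supported in sets whose area tends to $0$. Lemma 2.2 and a partition of unity give
$$\int_{N/\Gamma}\chi_j\,\omega_\beta=\int\chi_jD(\beta,q)-\int H\,D(\beta,L\chi_j).$$
Taking $\beta=I$ proves that $\sigma_X(I)$ is finite. Dominated convergence then proves (3).

Finally, $(2-\Delta)H=n_*\omega_I$ is a nonnegative measure. If it vanished, then $H=0$, and (3) with $\beta=q$ would give $q=0$. Then $K$ would be the future of a point and $\partial_sK$ would be empty. So the measure is nonzero, and $H>0$ by the maximum principle. ∎

## 3 Comparison of isometric Cauchy-surfaces

Throughout this section, $b$ is a $\rho$-invariant Codazzi tensor with $C^{-1}I\le b\le CI$.

### 3.1 Vector fields associated to a Codazzi tensor

For $b=I$, the field in the next lemma is $\exp_n^{-1}(y)$.

**Lemma 3.1.** *There is a smooth equivariant family of vectors $V(n,y)\in T_n\mathbb H^2$, for $n,y\in\mathbb H^2$, such that $V(n,n)=0$ and*
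$$|\partial_yV(e)|\le|be|\quad(e\in T_y\mathbb H^2),\qquad\langle\nabla_eV,e\rangle\le-\langle be,e\rangle\quad(e\in T_n\mathbb H^2).\tag{4}$$
*Here $\nabla$ is the covariant derivative in $n$. In particular $|V(n,y)|\le C\operatorname{dist}(n,y)$.*

*Proof.* Put $\beta=b-I$ and $b_t=I+t\beta$ for $t\in[0,1]$. Consider the system
$$b_t\,\partial_tn=W,\qquad\nabla_tW=-\beta\,\partial_tn$$
for a curve $n(t)$ and a vector field $W$ along it. Since $\beta$ and $b_t^{-1}$ are bounded, $|W|$ grows at most exponentially, and solutions exist on $[0,1]$. Define $E_{n(0)}(W(0))=n(1)$.

Take a family of solutions with parameter $\lambda$ and put $Y=b_t\,\partial_\lambda n$. The Codazzi equation reads $\nabla_t(\beta\partial_\lambda n)=\nabla_\lambda(\beta\partial_tn)$. It gives
$$\nabla_tY=\nabla_\lambda W+\beta\,\partial_\lambda n,$$
$$\nabla_t^2Y=\nabla_\lambda(\nabla_tW+\beta\,\partial_tn)+R(\partial_tn,\partial_\lambda n)W=R(\partial_tn,\partial_\lambda n)W.$$
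Since the curvature is $-1$ and the dimension is $2$,
$$\langle\nabla_t^2Y,Y\rangle=\det(\partial_tn,\partial_\lambda n)\det(W,Y)=\det b_t\cdot\det(\partial_tn,\partial_\lambda n)^2\ge0.$$
So $|Y|$ is a convex function of $t$, and
$$|Y(1)|\ge|Y(0)|+\tfrac{d}{dt}\big|_{0^+}|Y|.\tag{5}$$

First fix $n(0)=n$ and vary $W(0)$ with velocity $e$. Then $Y(0)=0$ and $\nabla_tY(0)=e$, so (5) gives $|b\,dE_n(e)|\ge|e|$. Hence $E_n$ is a local diffeomorphism which pulls the hyperbolic metric back to a complete metric. It is therefore a covering, and so a diffeomorphism. Put $V(n,y)=E_n^{-1}(y)$. The first inequality of (4) follows.

Now fix $n(1)=y$ and vary $n(0)$ with unit velocity $e$. Then $Y(0)=e$, $Y(1)=0$ and $\nabla_tY(0)=\nabla_eV+\beta e$. So (5) reads $0\ge1+\langle\nabla_eV+\beta e,e\rangle$, which is the second inequality. ∎

### 3.2 The comparison inequality

**Proposition 3.2.** *Let $X$ be a convex embedding with linear holonomy $\rho$. Let $P$ be an oriented Lipschitz surface with a free, proper, orientation-preserving action of $\Gamma$. Let $Z:P\to\partial_sK$ and $f:P\to\mathbb H^2$ be equivariant and locally Lipschitz. Assume that:*

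* *$Z$ is proper modulo $\Gamma$ and has nonnegative Jacobian, and almost every point has exactly one preimage;*
* *$r(Z)\operatorname{dist}(n,f)\to0$ as $Z$ tends to a puncture, where $n$ is any unit normal at $Z$.*

*Then, for every measurable frame $e_1,e_2$ on $P/\Gamma$ with dual frame $e^1,e^2$,*
$$\sigma_X(b)\le\int_{P/\Gamma}\Big(|b\,df(e_1)|\,|dZ(e_2)|+|b\,df(e_2)|\,|dZ(e_1)|\Big)\,|e^1\wedge e^2|.$$

*Proof.* Denote the integrand by $\mathcal E(Z)$; we may assume that its integral is finite. Let $\chi$ be the invariant function on $\partial_sK$ which vanishes on the sets $\{r\le\delta\}$, is affine in $r$ on $\{\delta\le r\le2\delta\}$, and equals $1$ elsewhere. If $S=\emptyset$, take $\chi=1$. We also write $\chi$ for $\chi\circ Z$.

*Step 1: pushing to $N_\varepsilon$.* Fix a smooth invariant future timelike vector field on $\Omega$. For small $\varepsilon$, its flow lines define an equivariant map $\pi_\varepsilon$ from a neighbourhood of $\operatorname{supp}\chi$ into $N_\varepsilon$. In flow-box coordinates, $\partial K$ and $N_\varepsilon$ are uniformly Lipschitz graphs. So the $\pi_\varepsilon$ are orientation-preserving embeddings, locally bi-Lipschitz with uniform constants, and they converge to the identity.

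Put $Z_\varepsilon=\pi_\varepsilon\circ Z$, and let $\nu$ be the unit normal of $N_\varepsilon$ at $Z_\varepsilon$. Up to an error tending to $0$, the difference $dZ_\varepsilon-dZ$ takes values in the direction of the vector field. Moreover $dZ_\varepsilon\perp\nu$, and $\nu$ accumulates only at normals of $K$ at $Z$. By (1), $dZ_\varepsilon\to dZ$ almost everywhere. Also $|dZ_\varepsilon(e)|\le C|dZ(e)|$.

*Step 2: Stokes' formula.* Consider the invariant 1-form
$$\alpha=\det\big(\nu,V(\nu,f),dZ_\varepsilon\big).$$
The vectors $d\nu$, $V$ and $dZ_\varepsilon$ all lie in the plane $\nu^\perp$. Writing $\wedge$ for the product defined by the area form of this plane, we get
$$d\alpha=\nabla_{d\nu}V\wedge dZ_\varepsilon+\partial_yV(df)\wedge dZ_\varepsilon.$$
By (4), the second term is at most $\mathcal E(Z_\varepsilon)$.

Let $B\ge0$ be the shape operator of $N_\varepsilon$ and $dA_\varepsilon$ its area form. At almost every point where $dZ_\varepsilon$ has rank $2$, we have $d\nu=B\,dZ_\varepsilon$ and the Jacobian is positive. Applying (4) in an eigenbasis of $B$ shows that the first term is at most $-Z_\varepsilon^*(\operatorname{tr}(bB)\,dA_\varepsilon)$. Where the rank is smaller, both expressions vanish, because $\ker dZ_\varepsilon\subset\ker d\nu$.

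All maps are locally Lipschitz, so $\int_{P/\Gamma}d(\chi\alpha)=0$. Hence
$$\int_{N_\varepsilon/\Gamma}(\chi\circ\pi_\varepsilon^{-1})\operatorname{tr}(bB)\,dA_\varepsilon\le\int\chi\,\mathcal E(Z_\varepsilon)+\int|d\chi\wedge\alpha|.\tag{6}$$

*Step 3: limits.* Read on $N$,
$$\operatorname{tr}(bB)\,dA_\varepsilon=\omega_b+\varepsilon k_1k_2\operatorname{tr}b\,dA\ge\omega_b.$$
By Fatou's lemma, the lower limit of the left side of (6) as $\varepsilon\to0$ is at least $\int\chi(z)\,\omega_b$. The first term on the right tends to $\int\chi\,\mathcal E(Z)$.

By (2), the vector-valued form $d\chi\wedge dZ$ has norm $(r/\delta)\,|Z^*(dr\wedge d\theta)|$ on $\{\delta<r<2\delta\}$. So the upper limit of the last term of (6) is at most
$$C\sup_{\delta\le r\le2\delta}r\operatorname{dist}(n,f).$$
Letting $\delta\to0$ ends the proof. ∎

**Theorem 1.** *Let $X,X'$ be convex embeddings inducing the same metric, with linear holonomies $\rho,\rho'$. Let $\Phi:\mathbb H^2\to\mathbb H^2$ be smooth and Lipschitz, with $\Phi\circ\rho'(\gamma)=\rho(\gamma)\circ\Phi$. Then*
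$$\sigma_X(b)\le\int_{N'/\Gamma}\big(a_1\,|b\,d\Phi(e_1)|+a_2\,|b\,d\Phi(e_2)|\big)\,dA,$$
*where $N'$, $a_i$ and $e_i$ refer to $X'$.*

*Proof.* Let $P$ be the part of $N'$ over $\partial_sK'$. Put $Z=X\circ X'^{-1}\circ z'$ and $f=\Phi\circ n'$. The map $X\circ X'^{-1}$ is locally bi-Lipschitz and preserves orientation, so the first hypothesis of Proposition 3.2 holds. The second is Corollary 2.8.

Since $X\circ X'^{-1}$ preserves the lengths of Lipschitz curves, $Z$ and $z'$ pull back the same quadratic form almost everywhere. Thus $|dZ(e_i)|=1-k_i$, while $df(e_i)=k_i\,d\Phi(e_i)$. ∎

### 3.3 Rigidity

*Proof of Theorem 2.* Let $X,X'$ be the two convex embeddings, and let $\beta$ be a bounded invariant Codazzi tensor. Apply Theorem 1 with $\Phi=\mathrm{Id}$ and $b=I+t\beta$, for small $t$ of either sign. For a unit vector $e$ we have $|be|\le1+t\langle\beta e,e\rangle+Ct^2$. So
$$\sigma_X(I)+t\sigma_X(\beta)\le\sigma_{X'}(I)+t\sigma_{X'}(\beta)+Ct^2.$$
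Taking $t=0$ and exchanging $X$ and $X'$ gives $\sigma_X(I)=\sigma_{X'}(I)$. It follows that $\sigma_X(\beta)=\sigma_{X'}(\beta)$.

Now use (3). The choice $\beta=q-q'$ gives $q=q'$. The choices $\beta=L\chi$, with $\chi\in C_c^\infty(\mathbb H^2/\Gamma)$, give $(\Delta-2)(H-H')=0$. As $H-H'$ is bounded, $H=H'$. Hence $u-u'$ is linear, and after a translation $K=K'$. No nontrivial translation preserves $K$, so the two affine holonomies now agree.

Thus $X^{-1}\circ X'$ descends to an isometry of $\Sigma$ which fixes $S$ and is homotopic to the identity on $\Sigma^*$. Such isometries form a compact group of homeomorphisms of a surface, hence a compact Lie group [MZ55]. A periodic homeomorphism of $\Sigma^*$ preserves some hyperbolic structure, so it is trivial if it is homotopic to the identity. The group is therefore torsion-free, hence trivial, and $X=X'$. ∎

## 4 Construction of Cauchy-surfaces of given metric

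### 4.1 Limits of convex surfaces

**Lemma 4.1.** *Let $d_j\to d$ be uniformly convergent metrics on $\Sigma$. Let $\rho_j:\Gamma\to\mathrm{SO}_0(1,2)$ be representations onto lattices, converging to $\rho\in\mathrm{Teich}_{g,s}$. Let $X_j:\widetilde\Sigma\to\partial_sK_j$ be orientation-preserving local homeomorphisms inducing $d_j$, equivariant under affine deformations of $\rho_j$ which preserve $K_j$. Assume that:*

* *each compact set is embedded by $X_j$ for large $j$;*
* *the $\omega_I$-mass over a fundamental domain is bounded independently of $j$.*

*Then the unit normals along $X_j$ are locally uniformly bounded. After translations and extraction, $K_j\to K$ and $X_j\to X$ locally uniformly. The limit $X$ induces $d$ and satisfies Definition 2.4, except possibly for the condition at the punctures.*

*Proof.* Fix a compact connected subset of $\widetilde\Sigma$. There is $\delta>0$ such that, for large $j$ and centres in this subset, the $d_j$-balls of radius $2\delta$ lie in fixed compact discs which embed in $\Sigma^*$. Also the $d_j$-balls of radius $\delta$ contain the $d$-balls of radius $\delta/2$. Applying Lemma 2.3 along chains of balls bounds the diameter of the set of normals over the compact subset.

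In particular, a normal $n_j$ at a base point is moved a bounded distance by each generator of $\rho_j(\Gamma)$. Since $\rho(\Gamma)$ fixes no point of $\partial\mathbb H^2$, the sequence $n_j$ is bounded. This proves the first assertion.

So the $X_j$ are locally uniformly Lipschitz from $d_j$ to the Euclidean metric. Translate them so that they agree at the base point. The Arzelà–Ascoli argument gives a subsequence along which the maps $X_j$, the cocycles and the graphs $\partial K_j$ converge.

The map $\mathrm{pr}\circ X_j$ does not decrease lengths. By path lifting, it sends the ball of radius $\delta$ about $p$ onto a set containing the Euclidean disc of radius $\delta$ about $\mathrm{pr}X_j(p)$. On this disc it has a 1-Lipschitz inverse. These inverses subconverge to a local inverse of $\mathrm{pr}\circ X$. Together with injectivity on compact sets, this shows that $X$ is injective and open, and preserves orientation. The bound on the normals puts the image in $\partial_sK$. By Lemma 2.1, $X$ induces $d$. ∎

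We bound the mass with test maps. Take finitely many locally Lipschitz functions $\psi_i\ge0$ on $\Sigma^*$, with sum bounded below by a positive constant, supported in simply connected open sets $U_i$. Choose one lift of each $U_i$ and $\psi_i$, and assume that each lifted $U_i$ meets only finitely many translates of the lifts. Fix $o\in\mathbb H^2$, and let $f(p)\in\mathbb H^2$ be the normalisation of the timelike vector
$$\sum_{i,\gamma}\psi_i(\gamma^{-1}p)\,\rho(\gamma)o.\tag{7}$$
The map $f$ is equivariant, and $|df|\le C\max_i|d\psi_i|$. The constant depends only on the $U_i$, the lower bound for $\sum\psi_i$, and a bound for $\rho$ on finitely many elements.

When $S=\emptyset$, Proposition 3.2 with $Z=\mathrm{Id}$ and $b=I$ gives, for every equivariant Lipschitz map $f$,
$$\sigma_X(I)\le2\int_\Sigma|df|.\tag{8}$$

### 4.2 Spacetimes without BTZ-lines

*Proof of Theorem 3 for $S=\emptyset$.* Uniqueness is Theorem 2. Take $d_j\to d$ from Theorem B, and let $X_j$ be their realisations with linear holonomy $\rho$, given by Theorem A.

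Cover $\Sigma$ by finitely many $d$-balls $B(p_i,\delta)$ such that $B(p_i,3\delta)$ lies in a small disc $U_i$. Use $\psi_i=\max(0,2\delta-d_j(p_i,\cdot))$ in (7). For large $j$, (8) gives $\sigma_{X_j}(I)\le C\operatorname{Area}(d_j)$.

These areas are bounded. Indeed, consider the shortest paths from a regular base point. The last straight piece of such a path starts at the base point or at a cone point. At a cone point of angle $\vartheta$, it starts within a fixed sector of angle $\vartheta-2\pi$. By the Gauss–Bonnet formula,
$$\operatorname{Area}(d_j)\le\pi(2g-1)\operatorname{diam}(d_j)^2.$$
Lemma 4.1 and Proposition 2.6 conclude the proof. ∎

### 4.3 BTZ-lines as limits of rotation axes

*Proof of Theorem 3 for $S\neq\emptyset$.* Again only existence has to be proved.

*Step 1: orbifold approximation.* Let $h$ be the hyperbolic metric of holonomy $\rho$. For large $m$, let $h_m$ be the conformal hyperbolic metric with angles $2\pi/m$ at $S$. By the Schwarz lemma [Hei62], $h_m\le h_{m+1}\le h$. The limit is hyperbolic and dominates every $h_m$, so it has cusps at $S$ and equals $h$. We can therefore choose holonomies $\rho_m\to\rho$.

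Let $\Sigma_m$ be the orbifold universal cover, and let $G_m$ be a torsion-free normal subgroup of finite index of $\rho_m(\Gamma)$. The lift of $d$ to the closed surface $\Sigma_m/G_m$ is locally CAT(0). Section 4.2 gives a convex embedding $Y_m:\Sigma_m\to\partial K_m$ for $G_m$.

For $\gamma\in\rho_m(\Gamma)$, the map $\gamma^{-1}Y_m\gamma$ has the same metric and the same linear holonomy as $Y_m$. By Theorem 2 it is a translate of $Y_m$. Thus $Y_m$ is equivariant under an affine deformation of the whole group $\rho_m(\Gamma)$.

Let $X_m$ be the composition of $Y_m$ with $\widetilde\Sigma\to\Sigma_m$. Since $\rho$ is faithful, each compact set is embedded by $X_m$ for large $m$.

Fix a peripheral generator $c$. Let $v_m\in\partial K_m$ be the image of the corresponding branch point, and let $o_m\in\mathbb H^2$ be the centre of the rotation $\rho_m(c)$. Near $v_m$, the projection to $o_m^\perp$ is a bi-Lipschitz chart in which $c$ acts as a rotation. Using one value of $m$, we see that the puncture has a closed neighbourhood $U$ in $(\Sigma,d)$ which is bi-Lipschitz to a Euclidean disc. Let $\widetilde U$ be the $c$-invariant lift of $U\setminus S$.

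*Step 2: the mass bound.* In (7), use $\rho_m$ and a fixed partition of unity whose members depend only on the polar angle near each puncture. Then $|df_m|\le C/d(\cdot,S)$, with $C$ independent of $m$. This bound is integrable on $\Sigma$.

The map $f_m$ descends to $\Sigma_m$ minus the branch points, and it is bounded near each of them. Replace it, in discs of radius $\varepsilon$ about these points, by extensions with Lipschitz constant $O(1/\varepsilon)$. For fixed $m$, this changes $\int|df_m|$ by $O(\varepsilon)$.

Apply (8) on $\Sigma_m/G_m$, let $\varepsilon\to0$, and divide by the degree of the cover. This gives the mass bound of Lemma 4.1. We obtain a limit $X$, and only the condition at the punctures remains to be checked.

*Step 3: normals near the puncture.* The endomorphism $\rho_m(c)-\rho_m(c)^{-1}$ is the cross product with $\pm2\sin(2\pi/m)\,o_m$. Hence $\xi_m=o_m/m$ converges to a nonzero lightlike vector $\xi_\infty$ fixed by $\rho(c)$. We claim that there are constants $0<A_0<A_1$ such that, for large $m$:

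* (a) every $n\in\mathbb H^2$ with $-\langle n,\xi_m\rangle\le A_0$ is normal at $v_m$;
* (b) every unit normal $n$ along $X_m(\widetilde U)$ satisfies $A_0\le-\langle n,\xi_m\rangle\le A_1$.

Let $R$ be the largest distance from $o_m$ to a unit normal at $v_m$, and let $R'>R$. Near $v_m$, the projection to $o_m^\perp$ multiplies lengths by a factor between $1$ and $\cosh R'$. So a small circle of radius $\varepsilon$ about the projection of $v_m$ lifts to a loop of length at most $2\pi\varepsilon$, at distance at least $\varepsilon/\cosh R'$ from $v_m$.

In $U$ this loop winds $m$ times around the puncture. Its length is therefore at least $m\varepsilon/(C\cosh R')$. It follows that $\cosh R\ge m/(2\pi C)$.

The set of unit normals at $v_m$ is convex and invariant under the rotation. So it contains a regular $m$-gon of circumradius $R$. The inradius $R_0$ of this polygon satisfies $\tanh R_0=\tanh R\cos(\pi/m)$, whence
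$$\cosh^{-2}R_0\le\cosh^{-2}R+\sin^2(\pi/m)\le C/m^2.$$
Since $-\langle n,\xi_m\rangle=\cosh\operatorname{dist}(n,o_m)/m$, this proves (a).

An interior normal at $v_m$ is normal at no other point. This gives the lower bound in (b).

Over $\partial U$, the upper bound follows from Lemma 4.1 and $c$-invariance. The set $\{-\langle n,\xi_m\rangle>A_1\}$ is the complement of a ball. Its preimage in the normal bundle $N$ of $K_m$ is therefore connected and not relatively compact. This preimage avoids the boundary of the compact disc $X_m(\widetilde U)\cup\{v_m\}$, so it avoids the whole disc. This proves (b).

*Step 4: the vertex.* Put $r_m(z)=-\langle z-v_m,\xi_m\rangle$, which is nonnegative on $K_m$. By (b), $r_m$ is $A_1$-Lipschitz along curves in $X_m(\widetilde U)$. So $r_m(X_m(p))\le C\,d(p,S)$ on $\widetilde U$.

Let $Q\subset\mathbb H^2$ be compact, and let $\|\cdot\|$ be a Euclidean norm. We claim that for large $m$,
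$$\|z-v_m\|\le C_Q\,r_m(z)\quad\text{whenever }z\in\partial K_m\text{ has a normal in }Q.\tag{9}$$
Otherwise the vectors $(z-v_m)/\|z-v_m\|$ subconverge to some $e\ne0$ with the following properties:

* $\langle e,\xi_\infty\rangle=0$;
* $\langle e,\cdot\rangle\le0$ on a horoball centred at $\xi_\infty$, by (a);
* $\langle e,n\rangle\ge0$ for some $n\in Q$.

The first two force $e$ to be a positive multiple of $\xi_\infty$, which contradicts the third.

Applying (9) at one point $X_m(p)$ shows that $v_m$ is bounded. After extraction, $v_m$ converges to a point $v_c$ fixed by $c$.

Choose $Q$ whose interior contains a fundamental domain for $\rho(c)$ on the strip $\{A_0\le-\langle n,\xi_\infty\rangle\le A_1\}$. For $p\in\widetilde U$, normals at $X_m(p)$ subconverge to a point of this strip, by (b). Some power $c^k$ moves that point into the interior of $Q$. Passing to the limit in (9) at $c^kp$ gives
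$$\|X(c^kp)-v_c\|\le C\,r(X(p))\le C'\,d(p,S).$$
Hence $|\varphi|=|\eta-x^2/2r|\le Cr$ along $X(\widetilde U)$, and both $r$ and $\varphi$ tend to $0$ at the puncture. So $X$ is a convex embedding, and Proposition 2.6 concludes the proof. ∎

## 5 Moduli correspondences

### 5.1 Prescribing two metrics

Let $d$ be nonpositively curved off $S$. Theorem 3 associates to each $\rho$ a cocycle class $\tau_d(\rho)$ and a convex embedding. Let $F_d(\rho)$ be the total mean curvature of this embedding.

**Lemma 5.1.** *The function $F_d:\mathrm{Teich}_{g,s}\to[0,\infty)$ is continuous and proper.*

*Proof.* Theorem 1 with $b=I$ gives $F_d(\rho)\le\mathrm{Lip}(\Phi)\,F_d(\rho')$. Nearby points of Teichmüller space are related by diffeomorphisms with bi-Lipschitz constant near $1$. So $F_d$ is continuous.

Fix $\gamma\in\Gamma$, and apply Lemma 2.3 along a chain of $d$-balls joining a point to its image under $\gamma$. This bounds the translation length of $\rho(\gamma)$ by $C_\gamma F_d(\rho)$, with $C_\gamma$ independent of $\rho$. The lengths of a finite filling family of curves form a proper map, so $F_d$ is proper. ∎

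**Proposition 5.2.** *Let $d_1,\dots,d_k$, with $k\ge1$, be nonpositively curved off $S$. There is exactly one $\rho$ with $\sum_i\tau_{d_i}(\rho)=0$. It is the unique minimum point of $F=\sum_iF_{d_i}$.*

*Proof.* At a given $\rho$, let $\sigma$, $q$ and $H$ be the sums over $i$ of the objects of Section 2.3. Formula (3) holds for these sums. Moreover $\sum_i\tau_{d_i}(\rho)=0$ if and only if $q=0$.

By Lemma 5.1, $F$ has a minimum point $\rho$. Let $h$ be the corresponding hyperbolic metric, and put $b_t=I+tq$ for small $t$. Since $b_t$ is Codazzi, the complete metric $g_t=h(b_t\cdot,b_t\cdot)$ has curvature $-1/\det b_t$. This equals $-1+O(t^2)$ uniformly.

Let $h_t$ be the complete hyperbolic metric conformal to $g_t$. It is quasiconformal to $h$, so it defines a point $\rho_t\in\mathrm{Teich}_{g,s}$. The Schwarz lemma [Yau78] gives $h_t\le(1+Ct^2)g_t$. So the developing map $\Phi_t$ of $h_t$ satisfies
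$$|d\Phi_t(e)|\le1+t\langle qe,e\rangle+Ct^2$$
for $h$-unit vectors $e$. Theorem 1 with $b=I$, followed by (3), gives
$$F(\rho_t)\le F(\rho)+t\sigma(q)+Ct^2=F(\rho)-t\int\operatorname{tr}(q^2)+Ct^2.$$
By minimality, $q=0$.

Conversely, suppose that $q=0$ at $\rho$, and let $\rho'\ne\rho$ in $\mathrm{Teich}_{g,s}$. The boundary map conjugating $\rho$ to $\rho'$ is quasisymmetric. Let $\Psi$ and $b$ be given by Theorem C. By uniqueness $\Psi$ is equivariant, so $b$ is $\rho$-invariant.

Since $\det b=1$, we have $\operatorname{tr}b\ge2$. The inequality is strict somewhere, because $\Psi$ is not an isometry. The map $\Phi=\Psi^{-1}$ satisfies $|b\,d\Phi(e)|=|e|$. As $H>0$, Theorem 1 and (3) give
$$F(\rho')\ge\sigma(b)=\int H\operatorname{tr}b>2\int H=F(\rho).$$
So $\rho$ is the strict global minimum of $F$. ∎

*Proof of Theorem 4.* The first statement is the case $k=1$ of Proposition 5.2. The map $-\mathrm{Id}$ exchanges convex Cauchy-surfaces of $M^-(\rho,\tau)$ and of $M(\rho,-\tau)$. So the second statement asks for $\tau=\tau_{d_+}(\rho)=-\tau_{d_-}(\rho)$, which is the case $k=2$. The surfaces are unique by Theorem 2. ∎

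### 5.2 The Penner map for non-linear spacetimes

We recall [Bru16, Theorem 4] and its proof. For a decorated spacetime, the closed convex hull of the lifted decoration points is a future set. Its boundary gives a convex polyhedral Cauchy-surface whose vertices are the decoration points. This is the surface which defines $\mathscr P$.

**Lemma 5.3.** *Let $s>0$. A convex Cauchy-surface whose metric $d$ lies in $\mathcal M_{g,s}(\mathbb E^2)$ is the convex hull surface of its points on the BTZ-lines.*

*Proof.* By Theorem 2, the surface is the limit $X$ constructed in Section 4.3. By Theorems A and 2, each $K_m$ is a polyhedron. A vertex of $K_m$ has cone angle $>2\pi$, so it does not belong to $X_m(\widetilde\Sigma)$.

For almost every $n\in\mathbb H^2$, the function $\langle\cdot,n\rangle$ attains its maximum on $K$ at a single point $z$. Its maximum sets on the $K_m$ then converge to $z$, and each contains a vertex of $K_m$.

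If $z$ were in $X(\widetilde\Sigma)$, the proof of Lemma 4.1 would give a fixed disc about $\mathrm{pr}(z)$ covered by $\mathrm{pr}X_m(\widetilde\Sigma)$ for all large $m$. This is impossible, so $z$ is one of the $v_c$, by Lemma 2.5. Thus $u=\sup_c\langle v_c,\cdot\rangle$ almost everywhere, and hence everywhere. So $K$ is the closed convex hull of the $v_c$. ∎

*Proof of Theorem 5.* Every metric in $\mathcal M_{g,s}(\mathbb E^2)$ is nonpositively curved off $S$. By [Bru16, Theorem 4] and Lemma 5.3, the decorations of $M(\rho,\tau)$ correspond bijectively to the convex Cauchy-surfaces with metric in $\mathcal M_{g,s}(\mathbb E^2)$, taken up to reparametrisation in the class of the marking. The same holds for $M^-(\rho,\tau)$. The first bijection now follows from Theorem 3, and the second from Theorem 4(2). ∎
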